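\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\boldsymbol{\cdot}}
\newcommand{\cA}{\mathcal A}

\title{A short proof of the equality between the Erd\H{o}s-Ginzburg-Ziv
constant and the short product-one constant for groups with a cyclic
subgroup of smallest prime index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite nonabelian group with a cyclic subgroup whose index
$p$ is the least prime dividing $|G|$. Qu, Wang and Li proved that
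$s(G)=\eta(G)+\exp(G)-1=\mathsf d(G)+\exp(G)$ and evaluated these
constants. When $\exp(G)=|G|$, their proof quotes earlier determinations
of the Gao constant and the small Davenport constant of $G$. We give a
short proof of the whole theorem that quotes only standard results on
abelian groups. It uses no inverse theorem, no induction on the group,
and no separate treatment of small groups. The two earlier
determinations follow as corollaries.
\end{abstract}

\section{Introduction}

Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} showed in 1961 that among any
$2n-1$ elements of a cyclic group of order $n$ there are $n$ whose sum is
zero. The problems on subsequences of prescribed length that grew out of
this theorem are surveyed in \cite{GG}.

In an arbitrary finite group $G$ one looks for \emph{product-one}
subsequences, whose terms multiply to the identity in some order. The
constants $s(G)$ and $\eta(G)$ measure how many terms guarantee a
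nonempty one of length exactly $\exp(G)$ and at most $\exp(G)$,
respectively. The small Davenport constant $\mathsf d(G)$ is the greatest
length of a sequence with no nonempty one at all. Gao \cite{Gao2003}
conjectured that
$$s(G)=\eta(G)+\exp(G)-1$$
for abelian $G$. This is true in rank at most two (see \cite{GG}), while
a recent preprint of Wang and Zeng \cite{WZ} gives a counterexample of
higher rank.

Nonabelian groups were at first handled one family at a time. Bass
\cite{Bass} found the Gao constant $E(G)$, which concerns subsequences of
length $|G|$, for dihedral groups, dicyclic groups and groups whose order
is a product of two primes. Oh and Zhong \cite{OZ} found $s(G)$ for the
first two of these families. Qu and Li \cite{QL} computed $E(G)$ for a
class of groups $C_m\rtimes C_p$. Avelar, Brochero Mart\'{\i}nez and
Ribas \cite{ABR} treated the groups $C_n\rtimes C_2$ apart from one
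infinite family, which Oh, Ribas, Zhao and Zhong \cite{ORZZ} later
settled. Qu, Wang and Li \cite{QWL} then obtained the following general
result.

\begin{theorem}\label{thm:main}
Suppose that the finite nonabelian group $G$ contains a cyclic subgroup
$H$ of order $n$ whose index $p$ is the least prime dividing $|G|$. Then
$$s(G)=\eta(G)+\exp(G)-1=\mathsf d(G)+\exp(G),$$
and one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $\exp(G)=n$ and $s(G)=2n+p-2$;
\item $\exp(G)=|G|$ and $s(G)=|G|+n+p-2$.
\end{enumerate}
\end{theorem}

In \cite{QWL}, case (i) is derived from Reiher's theorem \cite{Reiher},
the inverse Erd\H{o}s-Ginzburg-Ziv theorem, a structural lemma and a
theorem of Gao. Case (ii) is quoted: it combines the identity
$E(G)=\mathsf d(G)+|G|$ of Qu, Gao and Li \cite{QGL} with the value of
$\mathsf d(G)$ due to Qu, Li and Teeuwsen \cite{QLT}. Qu's later work on
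general finite groups \cite{Qu} also takes this case from \cite{QGL}.

We prove both cases directly. The only zero-sum and addition theorems we
quote are those on abelian groups in Lemmas \ref{lem:dgm},
\ref{lem:scherk} and \ref{lem:ranktwo}. In case (i) we keep the quotient
used in \cite{QWL}, and also the idea from that paper of placing two
terms in one block and interchanging them. A single application of
Olson's theorem replaces the inverse theorem and the structural lemma.
In case (ii) we find a coset of a subgroup $L\leq H$ whose terms supply
any required product. Almost all the other terms can be multiplied into
$L$, and terms of the coset then correct both the product and the length.
The main new step is Lemma \ref{lem:count}, which bounds the number of
terms that are left over.

Several of the devices are older. Completing a long zero-sum subsequence
with terms from a dominant class goes back to Gao \cite{Gao1996}, and
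Lemma \ref{lem:coset} is a version for sets of an addition theorem of
Olson \cite{Olson1977}. Producing conjugates by rotation and insertion,
and estimating the result by the DeVos-Goddyn-Mohar theorem, are
established methods in this area; see \cite{Bass,ORZZ} and
\cite[Section 2]{Qu}. We know \cite{QGL} only through the statements
quoted in \cite{QWL,Qu}.

Section 2 fixes the notation. Section 3 contains the lemmas and the proof
of Theorem \ref{thm:main}. In Section 4 we recover the Gao constant and
remove the assumption that $p$ is least when $H$ is normal.

\section{Notation and terminology}

All groups are finite and multiplicative, $C_k$ is a cyclic group of
order $k$, and $[a,b]$ is an interval of integers. A \emph{sequence}
$S=g_1\bd\ldots\bd g_t$ over $G$ is an unordered list of elements, and
$|S|=t$ is its length. We write $g^{[k]}$ for $k$ copies of $g$, and
$S_X$ for the subsequence of all terms lying in $X\subseteq G$. The set
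of products of the terms of $S$, taken in all possible orders, is
$\pi(S)$; it equals $\{1\}$ when $S$ is empty. The sequence is
\emph{product-one} if $1\in\pi(S)$, and \emph{product-one free} if none
of its nonempty subsequences is product-one.

\begin{definition}
Let $k$ be a positive multiple of $\exp(G)$.
\begin{itemize}
\item $s_k(G)$ is the least $t$ such that any $t$ terms from $G$ include
a product-one subsequence of length $k$. We put $s(G)=s_{\exp(G)}(G)$ and
$E(G)=s_{|G|}(G)$.
\item $\eta(G)$ is the least $t$ such that any $t$ terms from $G$ include
a product-one subsequence with length in $[1,\exp(G)]$.
\item $\mathsf d(G)$ is the greatest length of a product-one free
sequence over $G$.
\end{itemize}
\end{definition}

Let $\cA=(A_1,\ldots,A_t)$ be a family of nonempty subsets of an abelian
group $B$, with repetitions allowed. For $k\in[1,t]$ put
$$\Pi_k(\cA)=\bigcup_{I\subseteq[1,t],\ |I|=k}\ \prod_{i\in I}A_i .$$
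For $R\subseteq B$, let $\nu_R$ be the number of members of $\cA$ that
meet $R$, and let $\cA_R$ be the family of members contained in $R$. A
coset $Q$ of a subgroup $L\leq B$ is \emph{dominant} for $\cA$ if fewer
than $[B:L]$ members of $\cA$ fail to be contained in $Q$. The group $B$
itself is dominant, so there is a dominant coset that is minimal under
inclusion.

\section{Auxiliary results and proof of Theorem \ref{thm:main}}

Let $G,H,n,p$ be as in Theorem \ref{thm:main}. Since its index is the
least prime dividing $|G|$, the subgroup $H=\langle y\rangle$ is normal,
and hence so is every subgroup of $H$. Fix $x\in G\setminus H$ and write
$$\rho(h)=xhx^{-1}=h^r\qquad(h\in H).$$
Then $r^p\equiv1\pmod n$, and every element of $x^jH$ acts on $H$ by
conjugation as $\rho^j$. As $n\mid\exp(G)\mid pn$, the exponent is $n$ or
$pn$. We first describe $G$ in these two cases.

\begin{lemma}\label{lem:structure}
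\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $\exp(G)=n$, then $K=\langle y^p\rangle$ has order
$q=n/p\geq2$ and $G/K\cong C_p\times C_p$.
\item If $\exp(G)=pn$, then $H=D\times Z$, where $Z$ is central in $G$,
$D\neq1$, every prime divisor of $|D|$ is at least $2p-1$, and $r^j-1$ is
prime to $|D|$ for all $j\in[1,p-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $p\mid n$, and $q\geq2$ because groups of order $p^2$ are
abelian. For $g\in G$ we have $g^p\in H$ and $(g^p)^q=1$, so $g^p\in K$.
Thus $G/K$ has order $p^2$ and exponent $p$.

(ii) A Sylow $p$-subgroup of $G$ is cyclic, contains the Sylow
$p$-subgroup of $H$, and does not lie in $H$. So the Sylow $p$-subgroup
of $H$ is central. Let $\ell\neq p$ be a prime, and let $\ell^a>1$ be the
exact power of $\ell$ dividing $n$. If $r\equiv1\pmod\ell$, then
$r\equiv1\pmod{\ell^a}$, because $r^p\equiv1\pmod{\ell^a}$ and the units
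congruent to $1$ modulo $\ell$ form an $\ell$-group. Otherwise $r$ has
order $p$ modulo $\ell$, so $\ell\equiv1\pmod p$ and hence
$\ell\geq2p-1$. Let $D$ be the product of the Sylow subgroups of $H$ of
this last kind, and $Z$ the product of the others. Then $D\neq1$, since
$G$ is nonabelian.
\end{proof}

In case (ii), a subgroup of $H$ not contained in $Z$ therefore has order
greater than $p$. Moreover,
\begin{equation}\label{eq:orbit}
1,\ c,\ \rho(c),\ \ldots,\ \rho^{p-1}(c)\ \text{ lie in distinct cosets
of $Z$ whenever } c\in H\setminus Z.
\end{equation}

The next three lemmas are quoted results on abelian groups. The first is
the theorem of DeVos, Goddyn and Mohar \cite[Theorem 1.3]{DGM}.

\begin{lemma}\label{lem:dgm}
Let $\cA$ be a family of $t$ nonempty subsets of an abelian group $B$,
let $k\in[1,t]$, and let $M=\{g\in B:g\Pi_k(\cA)=\Pi_k(\cA)\}$. Then
$$|\Pi_k(\cA)|\geq|M|\Bigl(1-k+\sum_{R\in B/M}\min\{k,\nu_R\}\Bigr).$$
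\end{lemma}

The case $k=t$ is Kneser's theorem. It shows that
$|A_1\cdots A_t|\geq1+\sum_i(|A_i|-1)$ unless $A_1\cdots A_t$ is a union
of cosets of a nontrivial subgroup.

\begin{lemma}[Scherk \cite{Scherk}]\label{lem:scherk}
Let $X,Y$ be subsets of an abelian group with $1\in X\cap Y$. If
$1=1\cdot1$ is the only representation of $1$ in $XY$, then
$|XY|\geq|X|+|Y|-1$.
\end{lemma}

\begin{lemma}\label{lem:ranktwo}
Let $p$ be a prime and $q\geq2$ an integer.
\begin{enumerate}[label=\rm(\roman*)]
\item Any $4p-2$ terms from $C_p\times C_p$ include a product-one
subsequence of length $p$ {\rm(R\'onyai \cite{Ronyai})}.
\item Any $3p-2$ terms from $C_p\times C_p$ include a product-one
subsequence of length $p$ or $2p$ {\rm(Olson \cite{Olson1969}; see
\cite[Theorem 6.7]{GG})}.
\item Any $2q-1$ terms from $C_q\times C_q$ include a nonempty
product-one subsequence {\rm(Olson \cite{Olson1969})}.
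\end{enumerate}
\end{lemma}

We need two consequences of Lemma \ref{lem:dgm}. The first is well known
and contains the Erd\H{o}s-Ginzburg-Ziv theorem.

\begin{lemma}\label{lem:egz}
In the notation of Lemma \ref{lem:dgm}, suppose that $\exp(B)\mid k$ and
$1\notin\Pi_k(\cA)$. Then $\sum_{R\in B/M}\nu_R\leq k+[B:M]-2$. In
particular, $s_k(B)\leq k+|B|-1$.
\end{lemma}

\begin{proof}
If $\nu_R\geq k$ for some coset $R$, then $\Pi_k(\cA)$ meets $R^k=M$ and
so contains $1$. Hence every $\nu_R<k$. Now apply Lemma \ref{lem:dgm}
with $|\Pi_k(\cA)|\leq|B|-|M|$.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $Q=zL$ be a minimal dominant coset for a family $\cA$ in an abelian
group $B$. If $k\geq|L|$ and $\cA_Q$ has at least $k+|L|-1$ members, then
$\Pi_k(\cA_Q)=z^kL$.
\end{lemma}

\begin{proof}
After translation we may take $z=1$. Suppose that $\Pi_k(\cA_Q)\neq L$.
Its stabilizer $M$ has index $\mu\geq2$ in $L$, and Lemma \ref{lem:dgm},
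applied to $\cA_Q$ in $L$, gives
$$\sum_{R\in L/M}\min\{k,\nu_R\}\leq k+\mu-2 .$$
Since $\sum_R\nu_R\geq k+\mu-1$, some coset $R_0$ has $\nu_{R_0}\geq k$.
The other cosets contribute at most $\mu-2<k$ to the displayed sum, so at
most $\mu-2$ members of $\cA_Q$ are not contained in $R_0$. As
$([B:L]-1)+(\mu-2)<[B:M]$, the coset $R_0$ is dominant for $\cA$. This
contradicts the minimality of $Q$.
\end{proof}

The following count is the key to case (ii). A central element $c_i$ adds
only one to a product set, although it may stand for as many as $p$
terms. We make up for this by first spreading the product set over at
least $p$ cosets of $Z$.

\begin{lemma}\label{lem:count}
Suppose that $\exp(G)=pn$, and let $L\leq Z$. For $i\in[1,t]$, let
$c_i\in H$, let $\emptyset\neq J_i\subseteq\mathbb Z/p\mathbb Z$, and put
$A_i=\{\rho^j(c_i):j\in J_i\}$. Then there is a possibly empty set
$I\subseteq[1,t]$ such that
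$$L\cap\prod_{i\in I}A_i\neq\emptyset\qquad\text{and}\qquad
\sum_{i\notin I}|J_i|<[H:L].$$
\end{lemma}

\begin{proof}
We work in $H/L\cong D\times Z/L$, where \eqref{eq:orbit} still holds,
and write $H,Z$ for $H/L,Z/L$. Choose $I$ maximal with
$1\in\prod_{i\in I}A_i$, and discard the indices in $I$. No nonempty
subfamily of the remaining sets has $1$ in its product. Hence Lemma
\ref{lem:scherk} applies to any two products of the sets
$A_i'=A_i\cup\{1\}$ over disjoint sets of indices.

Let $a$ be the number of indices with $c_i\in Z$, and let $X$ be the
product of the corresponding sets $A_i'$. Then $X\subseteq Z$ and
$|X|\geq a+1$. Let $v$ be the sum of $|J_i|$ over the indices with
$c_i\notin Z$. It suffices to prove that $pa+v<|H|$. If $v<p$, then
$pa+v<p|Z|<|H|$.

If $v\geq p$, select indices with $c_i\notin Z$ one at a time until the
sum $w$ of their $|J_i|$ is at least $p-1$. Then $w\leq2p-2$. Let $Y$ be
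the product of the selected sets $A_i'$. By \eqref{eq:orbit}, each of
these has $|J_i|+1$ elements modulo $Z$. Every nontrivial subgroup of
$H/Z\cong D$ has order at least $2p-1\geq w+1$, so Kneser's theorem shows
that $Y$ meets at least $w+1$ cosets of $Z$. Consequently
$$|XY|\geq(a+1)(w+1)\geq pa+w+1 .$$
By Lemma \ref{lem:scherk}, multiplying by each remaining $A_i'$ adds at
least $|J_i|$ elements. Thus $|H|\geq pa+v+1$.
\end{proof}

We deduce a weighted form of the Erd\H{o}s-Ginzburg-Ziv theorem. It also
follows from Lemma \ref{lem:count} and a theorem of Yuan and Zeng
\cite{YZ}, but we give a direct proof.

\begin{lemma}\label{lem:weighted}
Suppose that $\exp(G)=pn$, and put $f=\lfloor(n-1)/p\rfloor$. Let
$c_1,\ldots,c_{n+f}\in H$, and let $A_i$ be the orbit of $c_i$ under
$\rho$. Then $1\in\Pi_n(A_1,\ldots,A_{n+f})$.
\end{lemma}

\begin{proof}
Suppose not. Lemma \ref{lem:egz} gives
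$n+f\leq\sum_R\nu_R\leq n+[H:M]-2$. Hence $[H:M]\geq f+2>n/p$, so $|M|<p$
and $M\leq Z$. Let $u$ be the number of indices with $c_i\notin Z$. For
each of them $A_i$ meets at least two cosets of $M$, so $n+f+u\leq2n-2$.
Since $|D|>p$, we have $f\geq|Z|$, and therefore $u\leq n-|Z|$.

In the group $Z$, take a minimal dominant coset $zL$ for the family of
singletons $\{c_i\}$ with $c_i\in Z$. Multiplying every $c_i$ by $z^{-1}$
does not change $\Pi_n$, so we may assume that $z=1$. Fewer than
$u+[Z:L]$ of the $c_i$ lie outside $L$. Apply Lemma \ref{lem:count} to
these, with every $J_i=\mathbb Z/p\mathbb Z$. We obtain a set $I$ and an
element $c\in L\cap\prod_{i\in I}A_i$, where $I$ omits $\delta$ of these
indices and $p\delta<[H:L]$.

Put $k=n-|I|$. Then $k\geq|Z|-[Z:L]+1\geq|L|$. Since $[H:L]\geq|D|>p$,
$$p(\delta+|L|-1)\leq[H:L]-1+[H:L](|L|-1)=n-1,$$
so $f-\delta\geq|L|-1$. Exactly $k+f-\delta$ of the $c_i$ lie in $L$, and
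by Lemma \ref{lem:coset} some $k$ of them have product $c^{-1}$. Adding
their indices to $I$ gives $1\in\Pi_n$, a contradiction.
\end{proof}

Finally, we record the usual lower bounds.

\begin{lemma}\label{lem:lower}
We have
$s(G)\geq\eta(G)+\exp(G)-1\geq\mathsf d(G)+\exp(G)\geq\exp(G)+n+p-2$.
\end{lemma}

\begin{proof}
Take $\eta(G)-1$ terms with no product-one subsequence of length in
$[1,\exp(G)]$, and append $1^{[\exp(G)-1]}$. The result has no
product-one subsequence of length $\exp(G)$, which proves the first
inequality. The second is immediate from the definitions. The third holds
because $y^{[n-1]}\bd x^{[p-1]}$ is product-one free.
\end{proof}

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $S$ be a sequence over $G$ of length $\exp(G)+n+p-2$. By Lemma
\ref{lem:lower}, it suffices to find in $S$ a product-one subsequence of
length $\exp(G)$.

\medskip

\noindent\textbf{Case 1. $\exp(G)=n$.}

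Suppose that there is no such subsequence. Let $K$ and $q$ be as in Lemma
\ref{lem:structure}(i). A \emph{block} is a subsequence of length $p$ or
$2p$ whose product lies in $K$; the order of the terms does not matter
here, since $G/K$ is abelian. Applying Lemma \ref{lem:ranktwo}(i) $j$
times and then Lemma \ref{lem:ranktwo}(ii) once, we see that
\begin{equation}\label{eq:extract}
\text{any $jp+3p-2$ terms include $j+1$ disjoint blocks of total length
at most $(j+2)p$.}
\end{equation}
Taking $j=2q-2$, we find a subsequence $T$ of $S$ that is a union of
$2q-1$ disjoint blocks and has $|T|\leq2n$.

Consider any partition of $T$ into blocks $V_1,\ldots,V_{2q-1}$, and any
choice of $c_i\in\pi(V_i)$. Apply Lemma \ref{lem:ranktwo}(iii) to the
pairs $(c_i,|V_i|/p)$ in $K\times\mathbb Z/q\mathbb Z$. It gives a
nonempty set of blocks whose $c_i$ have product $1$ and whose total
length is divisible by $n$. This length cannot be $n$, so
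\begin{equation}\label{eq:rigid}
|T|=2n\qquad\text{and}\qquad c_1c_2\cdots c_{2q-1}=1 .
\end{equation}

Let $g,h$ be two terms of $T$. By \eqref{eq:extract} with $j=2q-3$, the
other $2n-2$ terms include $2q-2$ disjoint blocks. The rest of $T$ is one
more block, and it contains $g$ and $h$. By \eqref{eq:rigid}, the product
of this block is the same in every order. Comparing an order that begins
with $g,h$ and the same order with these two interchanged, we get
$gh=hg$. So the terms of $T$ generate an abelian subgroup $A$. As $A$ is
proper, $|A|\leq n$. Now $|T|\geq n+|A|-1$, and Lemma \ref{lem:egz} gives
a product-one subsequence of length $n$, a contradiction.

\medskip

\noindent\textbf{Case 2. $\exp(G)=pn$.}

Let $b$ be the number of terms of $S$ outside $H$.

\medskip

\noindent\textbf{Subcase 2.1. $b>(p-1)n$.}

A \emph{frame} is a subsequence of $p$ terms from a single coset
$x^jH\neq H$. All but at most $(p-1)^2$ of the $b$ terms can be grouped
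into frames, and
$$b-(p-1)^2>(p-1)(n-p+1)=n-1+(p-2)(n-p)\geq n-1 .$$
So $S$ contains $f+1$ disjoint frames, where $f=\lfloor(n-1)/p\rfloor$.
Since $|S|-p(n+f-1)\geq2p-1$, repeated use of Lemma \ref{lem:egz} in
$G/H$ extends these frames to disjoint subsequences $V_1,\ldots,V_{n+f}$
of length $p$ with products in $H$. Fix an order of each $V_i$, and let
$c_i$ be its product.

By Lemma \ref{lem:weighted}, there are a set $I$ of $n$ indices and
integers $j_i$ with $\prod_{i\in I}\rho^{j_i}(c_i)=1$. As $I$ omits only
$f$ indices, $V_{i_0}$ is a frame for some $i_0\in I$. After applying a
power of $\rho$ to the equation, we may assume that $j_{i_0}=0$. The
products of the initial segments of $V_{i_0}$ represent all cosets of
$H$. For each other $i\in I$, insert $V_i$ into $V_{i_0}$ after an
initial segment whose product lies in $x^{j_i}H$. This orders $pn$ terms
of $S$ so that their product is $\prod_{i\in I}\rho^{j_i}(c_i)=1$.

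\medskip

\noindent\textbf{Subcase 2.2. $b\leq(p-1)n$.}

For $j\in[1,p-1]$, let $\cA^{(j)}$ be the family of sets
$\{h,\rho^j(h)\}$ in $H$, one for each term $h$ of $S_H$. For a subgroup
$L\leq H$, Lemma \ref{lem:structure}(ii) shows that $\rho^j(h)\in hL$ if
and only if the $D$-component of $h$ lies in $L$, that is, if and only if
$hL$ meets $Z$. Hence all these families have the same dominant cosets.
Since $|S_H|\geq n$, a dominant coset contains some member, and so meets
$Z$. Let $zL$, with $z\in Z$, be a minimal one. Multiplying every term of
$S$ by $z^{-1}$ changes neither $b$ nor any product of $pn$ terms, so we
may assume that $z=1$. Put $\lambda=|L|$ and $\kappa=[H:L]$. Fewer than
$\kappa$ terms of $S$ lie in $H\setminus L$.

Below we choose a subsequence $W$ of $S_{G\setminus L}$ and an element
$c\in\pi(W)\cap L$ such that
\begin{equation}\label{eq:omit}
|S_{G\setminus L}|-|W|\leq n+p-1-\lambda .
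\end{equation}
For such a $W$, put $k=pn-|W|$. Then
$k\geq pn-b-(\kappa-1)\geq n-\kappa+1\geq\lambda$, and \eqref{eq:omit}
says that $|S_L|\geq k+\lambda-1$. Thus Lemma \ref{lem:coset} gives
\begin{equation}\label{eq:complete}
c^{-1}\in\Pi_k\bigl(\cA^{(j)}_L\bigr)\qquad\text{for every }j\in[1,p-1].
\end{equation}

Suppose first that $L\leq Z$. Split $S_{G\setminus L}$ into minimal
nonempty subsequences $V_i$ with products in $H$, and a remainder of
fewer than $p$ terms. Fix an order of $V_i$, with product $c_i$. By
minimality, the products $w$ of its initial segments of lengths
$0,\ldots,|V_i|-1$ lie in distinct cosets of $H$. The cyclic shifts of
this order have the products $w^{-1}c_iw$. Hence $\pi(V_i)$ contains
$\{\rho^j(c_i):j\in J_i\}$ for some $J_i\subseteq\mathbb Z/p\mathbb Z$
with $|J_i|=|V_i|$. Lemma \ref{lem:count} now gives a union $W$ of some
of the $V_i$, and $c\in\pi(W)\cap L$, with
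$$|S_{G\setminus L}|-|W|\leq(\kappa-1)+(p-1).$$
This implies \eqref{eq:omit}, since $\kappa+\lambda-1\leq n$. As $\rho$
fixes $L$ pointwise, \eqref{eq:complete} provides $k$ terms of $S_L$ with
product $c^{-1}$. Together with $W$ they form the required subsequence.

Suppose now that $L\not\leq Z$, so that $\lambda\geq p+1$. Let $W$ be a
longest subsequence of $S_{G\setminus H}$ that has a product $c\in L$ in
some order. Any $|G/L|=p\kappa$ terms include a nonempty subsequence with
a product in $L$, by the pigeonhole principle applied to initial
segments. Hence $W$ omits fewer than $p\kappa$ terms of
$S_{G\setminus H}$, and
$$|S_{G\setminus L}|-|W|\leq(\kappa-1)+(p\kappa-1).$$
This implies \eqref{eq:omit}, since $(\kappa-1)(\lambda-p-1)\geq0$. If
$W$ is empty, then $|S_L|\geq pn+\lambda-1$, and Lemma \ref{lem:egz} in
$L$ finishes the proof. Otherwise write $c=g_1\cdots g_t$ as a product of
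the terms of $W$, where $g_1\in x^jH$ and $j\in[1,p-1]$. By
\eqref{eq:complete}, some $k$ terms of $S_L$ can be divided into two
parts whose products $h,h'$ satisfy $h\rho^j(h')=c^{-1}$. Then
$$h\,g_1\,h'\,g_2\cdots g_t=h\,\rho^j(h')\,c=1,$$
and this is a product of $k+|W|=pn$ terms of $S$. \qed

\section{Further consequences and problems}

Equality now holds throughout Lemma \ref{lem:lower}. Because the proof
does not use \cite{QGL} or \cite{QLT}, it also gives new proofs of the
values of $E(G)$ and $\mathsf d(G)$ for these groups. The passage to
longer subsequences is the one in \cite[Section 4]{QWL}.

\begin{corollary}\label{cor:all}
Under the hypotheses of Theorem \ref{thm:main}, we have
$\mathsf d(G)=n+p-2$, and $s_k(G)=\mathsf d(G)+k$ for every positive
multiple $k$ of $\exp(G)$. In particular, $E(G)=\mathsf d(G)+|G|$.
\end{corollary}

\begin{proof}
The value of $\mathsf d(G)$ comes from Lemma \ref{lem:lower}. Appending
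$1^{[k-1]}$ to a longest product-one free sequence shows that
$s_k(G)\geq\mathsf d(G)+k$. Conversely, from $\mathsf d(G)+k$ terms
Theorem \ref{thm:main} extracts, one after another, $k/\exp(G)$ disjoint
product-one subsequences of length $\exp(G)$.
\end{proof}

The same argument applies to a larger class of groups.

\begin{theorem}
The conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:all}
hold for every finite nonabelian group $G$ with a cyclic normal subgroup
$H$ of order $n$ and of arbitrary prime index $p$.
\end{theorem}

\begin{proof}
The minimality of $p$ was used only to show that $H$ is normal and, in
Case 1, that an abelian subgroup $A$ has $|A|\leq n$. We prove the latter
directly. The endomorphism $\theta(h)=\rho(h)h^{-1}$ of $H$ has a
nontrivial image. If $\rho$ moves an element of this image, the image
contains an orbit of size $p$. Otherwise $h=\rho^p(h)=h\theta(h)^p$ for
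all $h\in H$, and the image has exponent $p$. In both cases
$|\ker\theta|\leq n/p$. If $A\not\leq H$, then $A\cap H\leq\ker\theta$,
and so $|A|=p\,|A\cap H|\leq n$.
\end{proof}

When the index is composite, the noncentral elements of $H$ can have
orbits of different sizes, so \eqref{eq:orbit} is no longer available.
This suggests the following question.

\begin{problem}
Is there an analogue of Lemma \ref{lem:count} that yields
$E(G)=\mathsf d(G)+|G|$ whenever $G$ has a cyclic normal subgroup with
cyclic quotient?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABR} D. V. Avelar, F. E. Brochero Mart\'{\i}nez and S. Ribas,
On the direct and inverse zero-sum problems over $C_n\rtimes_sC_2$,
\emph{J. Combin. Theory Ser. A} 197 (2023), 105751.

\bibitem{Bass} J. Bass, Improving the Erd\H{o}s-Ginzburg-Ziv theorem for
some non-abelian groups, \emph{J. Number Theory} 126 (2007), 217--236.

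\bibitem{DGM} M. DeVos, L. Goddyn and B. Mohar, A generalization of
Kneser's addition theorem, \emph{Adv. Math.} 220 (2009), 1531--1548.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the
additive number theory, \emph{Bull. Res. Council Israel} 10F (1961),
41--43.

\bibitem{Gao1996} W. Gao, A combinatorial problem on finite abelian
groups, \emph{J. Number Theory} 58 (1996), 100--103.

\bibitem{Gao2003} W. Gao, On zero-sum subsequences of restricted size II,
\emph{Discrete Math.} 271 (2003), 51--59.

\bibitem{GG} W. Gao and A. Geroldinger, Zero-sum problems in finite
abelian groups: a survey, \emph{Expo. Math.} 24 (2006), 337--369.

\bibitem{ORZZ} J. S. Oh, S. Ribas, K. Zhao and Q. Zhong, On zero-sum
problems over metacyclic groups $C_n\rtimes_sC_2$, arXiv:2511.18246.

\bibitem{OZ} J. S. Oh and Q. Zhong, On Erd\H{o}s-Ginzburg-Ziv inverse
theorems for dihedral and dicyclic groups, \emph{Israel J. Math.} 238
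(2020), 715--743.

\bibitem{Olson1969} J. E. Olson, A combinatorial problem on finite
abelian groups I, II, \emph{J. Number Theory} 1 (1969), 8--10 and
195--199.

\bibitem{Olson1977} J. E. Olson, An addition theorem for finite abelian
groups, \emph{J. Number Theory} 9 (1977), 63--70.

\bibitem{Qu} Y. Qu, The Erd\H{o}s--Ginzburg--Ziv theorem for finite
groups, arXiv:2610.26122.

\bibitem{QGL} Y. Qu, W. Gao and Y. Li, 2026, Theorem 1.5, as quoted in
\cite[Lemma 3.10]{QWL} and \cite[Section 2]{Qu}.

\bibitem{QL} Y. Qu and Y. Li, On a conjecture of Zhuang and Gao,
\emph{Colloq. Math.} 171 (2023), 113--126.

\bibitem{QLT} Y. Qu, Y. Li and D. Teeuwsen, On a conjecture of the small
Davenport constant for finite groups, \emph{J. Combin. Theory Ser. A} 189
(2022), 105617.

\bibitem{QWL} Y. Qu, G. Wang and Y. Li, The equality between the
Erd\H{o}s-Ginzburg-Ziv constant and the short product-one constant for
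finite nonabelian groups, arXiv:2608.15568.

\bibitem{Reiher} C. Reiher, On Kemnitz' conjecture concerning
lattice-points in the plane, \emph{Ramanujan J.} 13 (2007), 333--337.

\bibitem{Ronyai} L. R\'onyai, On a conjecture of Kemnitz,
\emph{Combinatorica} 20 (2000), 569--573.

\bibitem{Scherk} P. Scherk, Distinct elements in a set of sums,
\emph{Amer. Math. Monthly} 62 (1955), 46--47.

\bibitem{WZ} G. Wang and X. Zeng, The equality
$s(G)=\eta(G)+\exp(G)-1$ fails for $G=C_2^7\oplus C_6$, arXiv:2611.01972.

\bibitem{YZ} P. Yuan and X. Zeng, Davenport constant with weights,
\emph{European J. Combin.} 31 (2010), 677--680.

\end{thebibliography}

\end{document}
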